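\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bt}{\mathbf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Stress concentration for nearly touching holes of arbitrary shape}
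\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study plane elasticity outside $N$ traction-free holes with $C^{1,1}$ boundaries. The loading is arbitrary, and nothing is assumed about convexity or about the way the holes approach each other. We prove that the stress in each gap is an explicit function of the force and moment carried by that gap, up to a remainder which tends to zero with the gap width. If $\ep$ is the least distance between the holes, the optimal blow-up rate is $\ep^{-\gamma_N}$ with $\gamma_N=(3-5^{2-N})/4$. When the gaps close at the same rate, we compute the forces and moments from an explicit linear system. For two disks of any radii under any uniform loading, this gives the singular part of the stress in closed form.
\end{abstract}

\section{Introduction}

A thin ligament of elastic material between two holes can carry a stress far larger than the applied load. To describe this effect, one wants to write the stress as an explicit singular term plus a term that stays bounded as the holes approach. We obtain such a decomposition in the plane for any number of holes of any $C^{1,1}$ shape.

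The corresponding questions for conductivity are well understood. Between two perfectly conducting or insulating planar inclusions at distance $\ep$, the field is generically of order $\ep^{-1/2}$ \cite{AKL,BLY}. For strictly convex shapes its singular part is explicit, with a coefficient determined by the touching inclusions \cite{KLY}. The sharp rate for insulating balls in higher dimensions was found in \cite{DLY}.

In elasticity, the stress is bounded independently of $\ep$ if the inclusions have finite, nonzero moduli \cite{LN}. For two hard inclusions, Bao, Li and Li \cite{BLL} proved an upper bound of order $\ep^{-1/2}$, and Kang and Yu \cite{KY} identified the singular part. See \cite{AKKY} for the Stokes flow between two rigid disks.

Less is known for holes. Ling \cite{Ling} solved the problem for two equal disks by a series, from which the order $\ep^{-1/2}$ of the boundary stress was extracted in \cite{CM,WM}. Lim and Yu \cite{LY} used the same series to prove a decomposition with bounded remainder in the whole exterior domain. Their theorem concerns two equal disks under uniform normal loading, and it is our starting point. For two strictly convex holes, upper bounds of order $\ep^{-1/2}$ are given in \cite{BLY,LiYang}. Recently, Li and Zhang \cite{LZ} found the sharp rate for two mirror-symmetric convex cavities of revolution in three dimensions. They also compared two planar disks of finite stiffness with holes and with rigid disks.

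The purpose of this paper is to remove the restrictions on shape, contact, loading and number of holes from the theorem of \cite{LY}. The holes may be nonconvex, and they may nearly touch at many points, to any order, or along arcs. The constants depend only on the number of holes, a bound for their extent and the radius in a two-sided disk condition. Two effects appear which are absent for equal disks. If the two sides of a gap have different curvatures, bending contributes to the leading term. If there are more than two holes, the rate $\ep^{-1/2}$ can fail: the optimal exponents for $N=2,3,4,\dots$ are $\frac12,\frac7{10},\frac{37}{50},\dots$, and they increase to $\frac34$.

The idea of treating a ligament as a beam is classical; see Koiter \cite{Koiter}, Markenscoff and Dundurs \cite{MD} and Keller \cite{Keller}. For asymptotic analysis of thin ligaments, see \cite{MNP} and the work of Nazarov and Polyakova described in \cite[Section 1.1]{LZ}. We justify the beam formula pointwise and uniformly, using an energy iteration of the type found in \cite{LLBY,BLL}. We then reduce the problem to a finite network, in the spirit of \cite{BK}. The exponent $\gamma_N$ comes from an induction over the scales of this network.

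The results are stated in section \ref{sec:results}. Section \ref{sec:airy} sets up the Airy stress function, and section \ref{sec:gap} expands it in a gap. In section \ref{sec:stress} we derive the expansions of the stress, and in section \ref{sec:opt} we show that $\gamma_N$ is optimal. The constant for two disks is computed in the appendix.

\section{Statement of results}\label{sec:results}

Let $B_1,\dots,B_N$, $N\ge2$, be bounded Jordan domains with disjoint closures, contained in $\{|\Bx|<R\}$. We assume that at each point of $\p B_j$ there are two tangent disks of radius $\rho$, one inside $B_j$ and one outside $B_j$. The outer disk may meet other holes. Put
$$\Omega=\RR^2\setminus\bigcup_j\overline{B_j},\qquad \ep_{ij}=\dist(B_i,B_j),\qquad \ep=\min_{i<j}\ep_{ij}.$$
Let $\mu>0$, $\lambda+\mu>0$, and let $\Bu_0$ be any solution of the Lam\'e system in $\RR^2$. The displacement $\Bu$ and its stress $\sigma=\lambda(\nabla\cdot\Bu)\mathbf I+\mu(\nabla\Bu+\nabla\Bu^T)$ satisfy
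\begin{equation}\label{problem}
\begin{cases}
\nabla\cdot\sigma=0&\text{in }\Omega,\\
\text{zero traction}&\text{on }\p\Omega,\\
\Bu-\Bu_0=O(|\Bx|^{-1})&\text{as }|\Bx|\to\infty.
\end{cases}
\end{equation}
Let $\sigma^0$ be the stress of $\Bu_0$. In all estimates we normalize the loading so that $|\sigma^0|\le1$ for $|\Bx|<4R$. Positive constants $C,c$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $N,\rho,R$. In statements about a fixed family of holes they may also depend on the family, but not on $\ep$.

The Airy function $\chi$ is defined by $\sigma=\cof\nabla^2\chi$, that is, $\sigma_{xx}=\chi_{yy}$, $\sigma_{xy}=-\chi_{xy}$, $\sigma_{yy}=\chi_{xx}$. It extends into each $B_j$ as an affine function $a_j$ (section \ref{sec:formulation}), and we may take $a_1=0$. The three coefficients of $a_j-a_i$ are the resultant force and moment transmitted across a curve joining $B_i$ to $B_j$. Let $\cA$ be the space of tuples $\Bq=(q_1,\dots,q_N)$ of affine functions with $q_1=0$, and write $q_{ij}=q_j-q_i$. We denote by $|p|$ and $|\Bq|$ the Euclidean norms of the coefficients.

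Let $d_j=\dist(\cdot,B_j)$, and fix a small $\delta_0>0$ depending only on $\rho$. The gaps are
$$G_{ij}=\{\Bx\in\Omega: d_i+d_j<\delta_0\},\quad i<j,\qquad G=\bigcup_{i<j}G_{ij}.$$
They are disjoint. We put $\delta=\delta_0$ in $\Omega\setminus G$, and in $G_{ij}$ we define
$$\delta=d_i+d_j,\qquad \xi=\frac{d_i-d_j}{2\delta},\qquad \Bn=\frac{\nabla d_i-\nabla d_j}{|\nabla d_i-\nabla d_j|},\qquad \delta'=\Bt\cdot\nabla\delta,$$
where $(\Bt,\Bn)$ is a positive orthonormal frame. For an affine function $p$, the axial force, shear force and bending moment are
$$F=\Bn\cdot\nabla p,\qquad Q=\Bt\cdot\nabla p,\qquad M=p(\Bx-\xi\delta\Bn).$$
The singular function is
\begin{equation}\label{sigmastar}
\sigma_*[p]=T[p]\,\Bt\otimes\Bt-V[p]\,(\Bt\otimes\Bn+\Bn\otimes\Bt),
\end{equation}
where
\begin{equation}\label{TV}
T[p]=\frac F\delta-\frac{12M\xi}{\delta^2},\qquad
V[p]=\frac{3(1-4\xi^2)Q}{2\delta}-\frac{3(1-12\xi^2)M\delta'}{2\delta^2}-\frac{F\xi\delta'}{\delta}.
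\end{equation}
Finally, let
$$\theta_N=5^{2-N},\qquad \gamma_N=\frac{3-\theta_N}{4}.$$

Our main theorem needs no further assumption. It is proved in section \ref{sec:mainproof}.

\begin{theorem}\label{thm:main}
In each gap $G_{ij}$, the stress of the solution to \eqref{problem} satisfies
$$\sigma=\sigma_*[a_{ij}]+\sigma_b,\qquad |\sigma_b|\le C\delta^{1-\gamma_N},$$
and
$$|\sigma_*[a_{ij}]|\le C\ep_{ij}^{\theta_N/4}\delta^{-3/4}\le C\delta^{-\gamma_N}.$$
In $\Omega\setminus G$ we have $|\sigma-\sigma^0|\le C$. In particular, $\|\sigma-\sigma^0\|_{L^\infty(\Omega)}\le C\ep^{-\gamma_N}$. If $N=2$, then also $\sigma=T[a_{12}]\,\Bt\otimes\Bt+O(1)$ in $G_{12}$.
\end{theorem}

\begin{theorem}\label{thm:opt}
For every $N\ge2$ the exponent $\gamma_N$ is optimal. More precisely, there are $N$ fixed smooth holes, a fixed polynomial loading $\Bu_0$, and translations of the holes with $\ep\to0$, for which $\|\sigma\|_{L^\infty(G)}\ge c\,\ep^{-\gamma_N}$.
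\end{theorem}

The tuple $\Ba=(a_1,\dots,a_N)$ is the solution of the finite linear system \eqref{system} below. We next make that system explicit when all the gaps close at the same rate. Let $B_j^0$ be disjoint holes whose closures have a connected union. Using $\ep$ now as a parameter, suppose that
\begin{equation}\label{family}
B_j=B_j^0+\ep\,\mathbf z_j,\qquad \dist(B_i,B_j)\ge c\,\ep\quad(i\ne j)
\end{equation}
for fixed vectors $\mathbf z_j$ and all small $\ep>0$. The best error bound is obtained under the following condition.
\begin{itemize}
\item[(C)] Each set $\p B_i^0\cap\p B_j^0$ is a finite union of points and segments. Near each of them, with the common tangent as $x$-axis, the two boundaries are graphs $y=h^0_\pm(x)$ with $|h^0_+|+|h^0_-|\lesssim f\lesssim h^0_+-h^0_-$ for some convex function $f$.
\end{itemize}
Condition (C) holds for all convex holes, with $f=h_+^0-h_-^0$. It also holds for all holes with quadratic contacts, with $f=x^2$.

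\begin{theorem}\label{thm:explicit}
Assume \eqref{family}. The load functional $b$ of \eqref{system} has a limit $b_0$ as $\ep\to0$. For small $\ep$ there is a unique $\Ba^*\in\cA$ such that
\begin{equation}\label{explicit}
\sum_{i<j}\int_{G_{ij}}T[a^*_{ij}]\,T[q_{ij}]\,d\Bx=b_0(\Bq)\qquad\text{for all }\Bq\in\cA,
\end{equation}
and $\sigma=T[a_{ij}^*]\,\Bt\otimes\Bt+O(\ep^{-1/3})$ in $G_{ij}$. Under {\rm(C)},
$$\sigma=T[a_{ij}^*]\,\Bt\otimes\Bt+O(1)\qquad\text{in }G_{ij}.$$
\end{theorem}

For a single quadratic contact the system can be solved by hand.

\begin{cor}\label{cor:two}
Let $B_1^0,B_2^0$ touch only at the origin. Suppose that near it they are the sets $\{y<h_-^0(x)\}$ and $\{y>h_+^0(x)\}$, where $h^0_\pm\in C^4$, $h^0_\pm=\pm\kappa_\pm x^2/2+O(|x|^3)$ and $\kappa_++\kappa_->0$. Let $B_1=B_1^0-\frac\ep2\Be_y$ and $B_2=B_2^0+\frac\ep2\Be_y$, and put
$$\kappa=\frac{\kappa_++\kappa_-}2,\qquad\nu=\frac{\kappa_+-\kappa_-}{\kappa_++\kappa_-}.$$
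Then, in a fixed neighborhood of the origin,
\begin{equation}\label{twoholes}
\sigma=C_0\sqrt\ep\left[\frac1{\ep+\kappa x^2}-\frac{\nu(3\kappa x^2-\ep)(2y-\nu\kappa x^2)}{(\ep+\kappa x^2)^3}\right]\Be_x\otimes\Be_x+O(1),
\end{equation}
where $C_0=\sqrt\kappa\,b_0((0,y))/(\pi(1+\nu^2))$. Outside this neighborhood $\sigma-\sigma^0=O(1)$.
\end{cor}

\begin{cor}\label{cor:disks}
Suppose in addition that $B_1,B_2$ are disks of radii $1/\kappa_-$, $1/\kappa_+$, and that $\sigma^0$ is constant. Then
$$C_0=\frac1{\sqrt\kappa\,(1+\nu^2)}\left\{\frac{(1-\nu^2)^2}{4J_1}\Big[\sigma^0_{yy}+J_2(\sigma^0_{xx}-\sigma^0_{yy})\Big]+(1+3\nu^2)(\sigma^0_{xx}-\sigma^0_{yy})\right\}.$$
Here, with $P(t)=\sinh^2t-t^2$ and $k_\pm=(1\pm\nu)/2$,
$$J_1=\int_0^\infty\frac{P'(k_-t)P(k_+t)+P(k_-t)P'(k_+t)}{t^3P(t)}\,dt,\qquad
J_2=\int_0^\infty\frac{k_-^2P'(k_+t)+k_+^2P'(k_-t)}{P(t)}\,t\,dt.$$
In particular, a pure shear $\sigma^0_{xy}$ produces no blow-up.
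\end{cor}

\begin{cor}\label{cor:bounded}
Assume \eqref{family} with $N=2$. If $B_1^0$ and $B_2^0$ touch at two points with different common tangent lines, then $\sigma-\sigma^0$ is bounded independently of $\ep$, for every loading.
\end{cor}

\begin{remark}
For equal radii $r$ and $\sigma^0=\mathbf I$, Corollary \ref{cor:disks} gives
$$C_0=\frac{\sqrt r}{2J},\qquad J=\int_0^\infty\frac{\sinh^2t-t^2}{t^3(\sinh2t+2t)}\,dt.$$
This agrees with \cite[Theorem 2.1]{LY}, where the gap is vertical, when the constant $\mathcal I_0$ there is $4J$. The value $4J$ is the one computed in \cite[Appendix A]{LY}; the factor $1/4$ in \cite[(2.4)]{LY} appears to be a misprint.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} has a bounded remainder for all configurations. We prove that the explicit coefficients $\Ba^*$ have this accuracy only under \eqref{family} and (C). The examples in Theorem \ref{thm:opt} are nonconvex, and we do not determine the best exponent within the class of $N\ge3$ convex holes.
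\end{remark}

\section{Airy stress function for $N$ holes}\label{sec:airy}

\subsection{Geometry of the gaps}\label{sec:geometry}

Three disjoint disks of radius $\rho$ cannot all lie within distance $\rho/10$ of one point. Hence, for small $\delta_0$, each $G_{ij}$ stays away from all holes other than $B_i,B_j$. The functions $d_i,d_j$ are uniformly $C^{1,1}$ in $G_{ij}$. For $\Bx\in G_{ij}$, the disks of radius $\rho$ centered at $\Bx-(d_i+\rho)\nabla d_i$ and $\Bx-(d_j+\rho)\nabla d_j$ lie in $B_i$ and $B_j$. Since they are disjoint,
$$4\rho^2\le(2\rho+\delta)^2-(d_i+\rho)(d_j+\rho)|\nabla d_i+\nabla d_j|^2.$$
Also $\nabla\delta\perp\Bn$, because $|\nabla d_i|=|\nabla d_j|$. Therefore
\begin{equation}\label{graddelta}
|\delta'|=|\nabla\delta|\lesssim\sqrt\delta,\qquad|\nabla^2\delta|\lesssim1.
\end{equation}

Fix a sufficiently small constant $\delta_1\ll\delta_0$, and let $\Bx_0\in G_{ij}$ have $\delta=\delta(\Bx_0)\le\delta_1$. Take coordinates $(x,y)$ with axes $\Bt(\Bx_0),\Bn(\Bx_0)$ in which $\Bx_0=(0,\xi\delta)$. Near $\Bx_0$, the curves $\p B_i$ and $\p B_j$ are graphs $y=h_-(x)$ and $y=h_+(x)$ with $|h_\pm''|\lesssim1$. At $\Bx_0$, the vectors $\nabla d_i,\nabla d_j$ are $(\delta'/2,\pm\sqrt{1-\delta'^2/4})$. They are the normals at the nearest boundary points, so
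\begin{equation}\label{adapted}
h_\pm(0)=\pm\delta/2+O(\delta^2),\qquad h_\pm'(0)=\pm\delta'/2+O(\delta^{3/2}).
\end{equation}
Put $H=h_+-h_-$ and $m=(h_++h_-)/2$. On the window
$$W=W(\Bx_0)=\{|x|<c\sqrt\delta,\ h_-(x)<y<h_+(x)\}$$
we then have
\begin{equation}\label{window}
H\approx\delta,\qquad|h_\pm|\lesssim\delta,\qquad|h'_\pm|\lesssim\sqrt\delta,\qquad|h''_\pm|\lesssim1.
\end{equation}
Moreover $W\subset G_{ij}$, $|W|\approx\delta^{3/2}$, and $\delta(\cdot)\approx\delta(\Bx_0)$ on $W$.

The segment from a point of $G_{ij}$ to its nearest point on $\p B_i$ or $\p B_j$ stays in $G_{ij}$, and $\delta$ does not increase along it. Apply the one-dimensional Hardy inequality on these segments. If $f\in H^2_{\rm loc}(\RR^2)$ vanishes in $B_i$ or in $B_j$, we get, uniformly in $t\le\delta_0$,
\begin{equation}\label{hardy}
\int_{G_{ij}\cap\{\delta<t\}}\Big(\frac{|\nabla f|^2}{\delta^2}+\frac{f^2}{\delta^4}\Big)\lesssim\int_{G_{ij}\cap\{\delta<t\}}|\nabla^2f|^2.
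\end{equation}

We also need a regular version of $\min(\delta,t)$. Fix a smooth nondecreasing function $f_0$ with $f_0(r)\le r$, equal to $r$ for $r\le1/2$ and constant for $r\ge1$. For $t\le\delta_0/2$ let $\omega_t=tf_0(\delta/t)$. It is $C^{1,1}$ up to $\p\Omega$ and satisfies the bounds \eqref{graddelta} uniformly in $t$. Composing $d_j/\omega_{\delta_0/2}$ with a cutoff function gives $\vartheta_j\in C^{1,1}(\RR^2)$, supported in $\{|\Bx|<2R\}$, such that
\begin{equation}\label{cutoffs}
\vartheta_j=1\text{ near }\overline{B_j},\qquad\vartheta_j=0\text{ near }\overline{B_i}\ (i\neq j),\qquad|\nabla^l\vartheta_j|\lesssim\delta^{-l}\text{ in }\Omega\ (l\le2).
\end{equation}

\subsection{Variational formulation}\label{sec:formulation}

Extend $\sigma$ by zero into the holes. The extension is symmetric and divergence free in $\RR^2$. Hence $\sigma=\cof\nabla^2\chi$ with $\chi\in H^2_{\rm loc}(\RR^2)$, and $\chi$ is an affine function $a_j$ in $B_j$. Let $\chi_0$ be the biharmonic Airy function of $\sigma^0$, with $\chi_0(0)=0$ and $\nabla\chi_0(0)=0$. Define
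$$X=\{v\in H^2_{\rm loc}(\RR^2):\nabla^2v\in L^2\},\qquad\la v,\psi\ra=\int_{\RR^2}\nabla^2v:\nabla^2\psi.$$
Let $X_0$ be the Hilbert space of those $v\in X$ which vanish in all the holes. Since $\sigma-\sigma^0=O(|\Bx|^{-2})$, we have $\chi-\chi_0\in X$. We claim that
\begin{equation}\label{weak}
\la\chi-\chi_0,\psi\ra=0\qquad\text{for all }\psi\in X\text{ that are affine in each hole}.
\end{equation}
By a cutoff and the Poincar\'e inequality on large annuli, we may assume that $\psi$ is affine near infinity. Then $\cof\nabla^2\psi$ is divergence free, has compact support and vanishes in the holes. So it is orthogonal to the strain of $\Bu$. By Hooke's law this means
$$\la\chi,\psi\ra=\frac{\lambda}{2(\lambda+\mu)}\int\Delta\chi\,\Delta\psi=\frac\lambda{2(\lambda+\mu)}\la\chi,\psi\ra.$$
Thus $\la\chi,\psi\ra=0$. Also $\la\chi_0,\psi\ra=0$, which proves \eqref{weak}.

Let $g=\eta\chi_0$, where $\eta\in C_c^\infty(\{|\Bx|<3R\})$ equals $1$ for $|\Bx|\le2R$, and put
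$$\Lambda(\psi)=\int\psi\,\Delta^2g.$$
For $\psi\in X$ this equals $\la g,\psi\ra$. The function $\Delta^2g$ is bounded, is supported in the annulus $2R\le|\Bx|\le3R$, and is orthogonal to affine functions. By the Poincar\'e inequality, $\Lambda(\psi)=\int\Gamma_0:\nabla^2\psi$ for some $\Gamma_0$ supported in this annulus with $\|\Gamma_0\|_{L^2}\lesssim1$.

For $\Bq\in\cA$, let $v[\Bq]\in X$ be the function which equals $q_j$ in $B_j$ and is orthogonal to $X_0$. It is biharmonic in $\Omega$. Let $w\in X_0$ be defined by $\la w,\psi\ra=\Lambda(\psi)$ for all $\psi\in X_0$. By \eqref{weak},
\begin{equation}\label{split}
\chi-\chi_0+g=v[\Ba]+w,\qquad\text{so that}\quad\chi=v[\Ba]+w\quad\text{for }|\Bx|<2R,
\end{equation}
and $\Ba$ is determined by
\begin{equation}\label{system}
\la v[\Ba],v[\Bq]\ra=b(\Bq):=\Lambda(v[\Bq])\qquad\text{for all }\Bq\in\cA.
\end{equation}

\subsection{Estimates of the load functional}

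For $k\in\RR$ let
$$\|v\|_{k}=\|\delta^k\nabla^2v\|_{L^2(\Omega)}+\|\delta^k\nabla v\|_{L^2(\Omega\cap\{|\Bx|<3R\})}.$$

\begin{lemma}\label{lem:weighted}
If $f\in X_0$ and $\la f,\psi\ra=\int_\Omega\Gamma:\nabla^2\psi$ for all $\psi\in X_0$, then $\|f\|_k\le C_k\|\delta^k\Gamma\|_{L^2(\Omega)}$. In particular,
\begin{equation}\label{apriori}
\|v[\Bq]\|_2\lesssim|\Bq|,\qquad\|w\|_{-4}\lesssim1,\qquad|b(\Bq)|\lesssim|\Bq|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\omega_t^k$. It is constant where $\delta\ge t$. Elsewhere, \eqref{graddelta} gives $|\nabla\omega|\le C_k\omega\delta^{-1/2}$ and $|\nabla^2\omega|\le C_k\omega\delta^{-1}$. So \eqref{hardy} yields
$$\|\omega^{\mp1}\nabla^2(\omega^{\pm1}\psi)-\nabla^2\psi\|_{L^2}\le C_k\sqrt t\,\|\nabla^2\psi\|_{L^2},\qquad\psi\in X_0.$$
Fix $t$ with $C_k\sqrt t\le1/4$. Put $\tilde f=\omega f$ and test the equation with $\omega\tilde f$:
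$$\int\omega\nabla^2(\omega^{-1}\tilde f):\omega^{-1}\nabla^2(\omega\tilde f)=\int\omega\Gamma:\omega^{-1}\nabla^2(\omega\tilde f).$$
Hence $\|\nabla^2\tilde f\|_{L^2}\lesssim\|\omega\Gamma\|_{L^2}$, and the same bound follows for $\omega\nabla^2f$. For $\omega\nabla f=\nabla\tilde f-\tilde f\,\nabla\omega/\omega$ we use \eqref{hardy} and the Poincar\'e inequality, which applies because $\tilde f$ vanishes on a disk of radius $\rho$. Since $\omega\approx\delta^k$, the first assertion follows.

Apply it to $v[\Bq]-\sum\vartheta_jq_j$, using \eqref{cutoffs}, and to $w$. This gives the first two bounds in \eqref{apriori}. The third follows from the first, since $\delta=\delta_0$ on the support of $\Gamma_0$.
\end{proof}

\begin{lemma}\label{lem:lip}
Translate the holes along a piecewise smooth path on which their closures remain disjoint and within $\{|\Bx|<R\}$. Then the change of $b$ is at most $C$ times the length of the path.
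\end{lemma}

\begin{proof}
It suffices to show that $b$ changes by $O(s)$ when each $B_j$ is moved by $s\mathbf z_j$, where $|\mathbf z_j|\le1$ and $0<s\ll\ep^2$. The map $\Psi=\mathrm{id}+s\sum\vartheta_j\mathbf z_j$ is a $C^{1,1}$ diffeomorphism. It carries the old holes to the new ones and is the identity for $|\Bx|\ge2R$. Let $\tilde v$ and $\tilde b$ denote $v[\Bq]$ and $b$ for the new holes. Then $v^s=\tilde v\circ\Psi$ equals $q_j^s=q_j(\cdot+s\mathbf z_j)$ in $B_j$, and $\|v^s\|_2\lesssim|\Bq|$. Since $v^s-v[\Bq^s]\in X_0$,
$$\tilde b(\Bq)-b(\Bq^s)=\Lambda(v^s-v[\Bq^s])=\la w,v^s\ra.$$
On the other hand, $\la w\circ\Psi^{-1},\tilde v\ra=0$. Change variables in this identity and use \eqref{cutoffs} to get
$$|\la w,v^s\ra|\lesssim s\int_{\Omega\cap\{|\Bx|<2R\}}\delta^{-2}(|\nabla^2w|+|\nabla w|)(|\nabla^2v^s|+|\nabla v^s|)\lesssim s\|w\|_{-4}\|v^s\|_2\lesssim s|\Bq|.$$
Finally, $|b(\Bq^s)-b(\Bq)|\lesssim s|\Bq|$.
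\end{proof}

Thus $b$ has a limit $b_0$ along a path of finite length which ends at touching holes $B_j^0$. Suppose that there are finitely many contact points. By \eqref{apriori}, a subsequence of $v[\Bq]$ converges weakly in $H^2$ on compact sets avoiding them. The limit $v^0[\Bq]$ equals $q_j$ in $B_j^0$, is biharmonic outside the holes, and satisfies
\begin{equation}\label{limit}
\|v^0[\Bq]\|_2<\infty,\qquad b_0(\Bq)=\Lambda(v^0[\Bq]).
\end{equation}

\section{Asymptotic expansion in a gap}\label{sec:gap}

\subsection{Motivation and main idea}

In a thin gap we expect the Airy function to be nearly cubic in the transverse variable. Its values and slopes on the two sides determine the cubic, and the second derivatives of the cubic give \eqref{TV}. We shall prove that the relative error is $O(\delta)$. Since a window has area $\delta^{3/2}$, bounded energy allows a stress of size at most $\delta^{-3/4}$. The error is therefore at most of order $\delta^{1/4}$.

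To find the true size of the stress, consider a parabolic gap of width $\ep$ and put $K=\ep^{-1/2}$. A unit axial force, shear force and bending moment cost energies of order $K$, $K^3$ and $K^5$. Because of the spread between $K$ and $K^5$, a gap can act as a lever and pass its energy to a gap of width $\ep^5$. With $N$ holes this can happen $N-2$ times, which explains the number $5^{2-N}$.

\subsection{The local expansion}

We use the following standard estimate. If $v$ is biharmonic in a simply connected domain, then $\nabla^\perp v$ is the velocity of a Stokes flow. So the lemma is the boundary Schauder estimate for the Stokes system; see \cite{GM,CD}.

\begin{lemma}\label{lem:schauder}
Let $D_r=\{|x|<r,\ h(x)<y<h(x)+r\}$, where $|h'|+r|h''|\lesssim1$. Let $v\in H^2(D_r)$ be biharmonic, and put $\mathbf g(x)=\nabla v(x,h(x))$. Then
$$\|\nabla^2v\|_{L^\infty(D_{r/2})}\lesssim r^{-1}\|\nabla^2v\|_{L^2(D_r)}+r^{-1}\|\mathbf g\|_{L^\infty}+r\|\mathbf g''\|_{L^\infty}.$$
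\end{lemma}

In the next proposition, $\delta$ is a small number and $W$ is any window satisfying \eqref{window}. For $p=p_0+p_1x+p_2y$ define
\begin{equation}\label{cubic}
\phi=p(x,m)\Big(\frac12+\frac32\zeta-2\zeta^3\Big)+\frac{p_2H}2\Big(\frac12+\zeta\Big)^2,\qquad\zeta=\frac{y-m(x)}{H(x)}.
\end{equation}
Then $\phi$ has the Cauchy data of $0$ on $y=h_-$ and those of $p$ on $y=h_+$. Also
\begin{equation}\label{phiy}
\phi_y=\frac{3p(x,m)(1-4\zeta^2)}{2H}+p_2\Big(\frac12+\zeta\Big),\qquad\phi_{yy}=\frac{p_2}H-\frac{12\,p(x,m)\,\zeta}{H^2}.
\end{equation}

\begin{prop}\label{prop:local}
Let $v\in H^2(W)$ be biharmonic, with the same Cauchy data as $\phi$ on $y=h_\pm$. Put $S^2=p_0^2\delta^{-4}+p_1^2\delta^{-3}+p_2^2\delta^{-2}$. Then, on the section $x=0$,
$$|v_{xx}|+|v_{xy}-\phi_{xy}|+|v_{yy}-\phi_{yy}|\lesssim\delta S+e^{-c/\sqrt\delta}\|\nabla^2v\|_{L^2(W)}.$$
\end{prop}

\begin{proof}
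By \eqref{window},
\begin{equation}\label{coeff}
\phi=\sum_{k=0}^3\phi_k(x)(y/\delta)^k,\qquad|\phi_k^{(l)}|\lesssim\delta^{2-l/2}S\quad(l=0,1,2).
\end{equation}
In particular $|\phi_{yy}|\lesssim S$, $|\phi_{xy}|\lesssim\sqrt\delta S$ and $|\phi_{xx}|\lesssim\delta S$.

We first estimate $f=v-\phi$ in energy. Since $\p_y^4\phi=0$,
$$\int_W\nabla^2f:\nabla^2\psi=-\int_W\phi_{xx}(\psi_{xx}+2\psi_{yy}),\qquad\psi\in H_0^2(W).$$
Let $E(t)=\int_{W\cap\{|x|<t\}}|\nabla^2f|^2$. Take $\psi=\eta(x)f$, where $\eta=1$ for $|x|\le t$, $\eta=0$ for $|x|\ge t+\delta$, $\eta\geq0$ and $|\eta^{(l)}|\lesssim\delta^{-l}$. On each vertical section, the $L^2$ norms of $f/\delta^2$ and $\nabla f/\delta$ are bounded by a constant times that of $\nabla^2f$. Therefore
$$E(t)\le C\big(E(t+\delta)-E(t)\big)+\tfrac12E(t+\delta)+C\delta^3S^2(t+\delta),$$
and so
\begin{equation}\label{iteration}
E(t)\le\theta E(t+\delta)+C\delta^3S^2(t+\delta)
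\end{equation}
with a constant $\theta<1$. Iterating about $c\delta^{-1/2}$ times gives
\begin{equation}\label{local2}
E(2\delta)\lesssim\delta^4S^2+e^{-c/\sqrt\delta}\|\nabla^2v\|^2_{L^2(W)}.
\end{equation}

The function $\phi$ is only $C^{1,1}$, so for the pointwise bound we compare $v$ with
$$\Pi(x,y)=\phi(0,y)+x\phi_x(0,y).$$
This polynomial is linear in $x$ and cubic in $y$, hence biharmonic. By \eqref{coeff}, for $|x|<2\delta$,
$$|\nabla(\phi-\Pi)|\lesssim\delta^2S,\qquad|\nabla^2(\phi-\Pi)|\lesssim\delta S.$$
Thus \eqref{local2} also bounds the energy of $v-\Pi$ on $W\cap\{|x|<2\delta\}$, and the boundary values $\mathbf g_\pm=\nabla(v-\Pi)(x,h_\pm(x))$ are $O(\delta^2S)$. Since $\nabla v$ is constant on each side,
$$-\mathbf g_\pm''=2h_\pm'\nabla\Pi_{xy}+(h_\pm')^2\nabla\Pi_{yy}+h_\pm''\nabla\Pi_y=O(S),$$
again by \eqref{window} and \eqref{coeff}. Apply Lemma \ref{lem:schauder} and the interior estimate to $v-\Pi$ at a scale comparable to $\delta$. They give the asserted bound for $|\nabla^2(v-\Pi)|$ on $x=0$. On that section $\Pi_{xx}=0$, $\Pi_{xy}=\phi_{xy}$ and $\Pi_{yy}=\phi_{yy}$.
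\end{proof}

In $G_{ij}$ define
$$S[p]=\Big(\frac{M^2}{\delta^4}+\frac{Q^2}{\delta^3}+\frac{F^2}{\delta^2}\Big)^{1/2}.$$
By \eqref{TV} and \eqref{graddelta},
\begin{equation}\label{sizes}
|T[p]|\lesssim S[p]\lesssim\delta^{-2}|p|,\qquad|V[p]|\lesssim\sqrt\delta\,S[p].
\end{equation}

\begin{cor}\label{cor:local}
In $G_{ij}$ we have $|\nabla^2w|\lesssim e^{-c/\sqrt\delta}$ and, for all $\Bq\in\cA$,
\begin{equation}\label{expansion}
\big|\cof\nabla^2v[\Bq]-\sigma_*[q_{ij}]\big|\lesssim\delta S[q_{ij}]+e^{-c/\sqrt\delta}|\Bq|.
\end{equation}
\end{cor}

\begin{proof}
If $\delta(\Bx_0)\ge\delta_1$, a disk of radius $\delta_1/4$ about $\Bx_0$ meets at most one hole. Then Lemma \ref{lem:schauder}, the interior estimate and \eqref{apriori} suffice.

Otherwise use the coordinates of section \ref{sec:geometry}, and apply Proposition \ref{prop:local} to $v[\Bq]-q_i$ with $p=q_{ij}$. In these coordinates $(p_0,p_1,p_2)=(M,Q,F)$ at $\Bx_0$. By \eqref{adapted}, at $\Bx_0$,
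$$H=\delta+O(\delta^2),\quad m=O(\delta^2),\quad\zeta=\xi+O(\delta),\quad H'=\delta'+O(\delta^{3/2}),\quad m'=O(\delta^{3/2}).$$
Insert these into \eqref{phiy} and into the $x$-derivative of $\phi_y$, using $\zeta_x=-(m'+\zeta H')/H$. The result is $\phi_{yy}=T[p]+O(\delta S)$ and $\phi_{xy}=V[p]+O(\delta S)$. By \eqref{apriori}, $\|\nabla^2v[\Bq]\|_{L^2(W)}\lesssim\delta^{-2}|\Bq|$, and the power of $\delta$ is absorbed by the exponential. For $w$, which is biharmonic in $W$, take $p=0$.
\end{proof}

\subsection{The energy of the gaps}

For an affine function $p$, define
$$\cE_{ij}(p)=|p|^2+\int_{G_{ij}}\Big(\frac{|\nabla p|^2}{\delta^2}+\frac{p(\Bx)^2}{\delta^4}\Big),\qquad\cR_{ij}(p)=|p|^2+\int_{G_{ij}}\delta S[p]^2,$$
and let
$$K_{ij}=1+\int_{G_{ij}}\delta^{-2}.$$
Put $\cE(\Bq)=\sum_{i<j}\cE_{ij}(q_{ij})$ and $\cR(\Bq)=\sum_{i<j}\cR_{ij}(q_{ij})$.

\begin{lemma}\label{lem:energy}
The following hold.
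\begin{itemize}
\item[\rm(i)] $S[p]^2\lesssim\delta^{-3/2}\cE_{ij}(p)$ in $G_{ij}$, and $\int_{G_{ij}}S[p]^2\lesssim\cE_{ij}(p)$.
\item[\rm(ii)] $K_{ij}\gtrsim\ep_{ij}^{-1/2}$, and $K_{ij}|p|^2\lesssim\cE_{ij}(p)\lesssim K_{ij}^5|p|^2$.
\item[\rm(iii)] There are symmetric bilinear forms $A_{ij}$ with $A_{ij}(p,p)\approx\cE_{ij}(p)$ and
$$\la v[\Bq],v[\Bq']\ra=\sum_{i<j}A_{ij}(q_{ij},q'_{ij})+O(|\Bq||\Bq'|).$$
Moreover $\la v[\Bq],v[\Bq]\ra\approx\cE(\Bq)$.
\item[\rm(iv)] $\displaystyle\la v[\Bq],v[\Bq']\ra=\sum_{i<j}\int_{G_{ij}}T[q_{ij}]\,T[q'_{ij}]+O\big(\cR(\Bq)^{1/2}\cR(\Bq')^{1/2}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Where $\delta\ge\delta_1$ we have $S[p]\lesssim|p|$. Otherwise $|y|\lesssim\delta$ on $W(\Bx_0)$, so
\begin{equation}\label{Swindow}
\delta^{3/2}S[p](\Bx_0)^2\lesssim\int_{W(\Bx_0)}\Big(\frac{p_2^2}{\delta^2}+\frac{(p_0+p_1x)^2}{\delta^4}\Big)\lesssim\int_{W(\Bx_0)}\Big(\frac{|\nabla p|^2}{\delta^2}+\frac{p(\Bx)^2}{\delta^4}\Big).
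\end{equation}
This is the first bound. If $\Bx\in W(\Bx_0)$, then $|\Bx_0-\Bx|\lesssim\delta(\Bx)^{1/2}$ and $d_i(\Bx_0)\lesssim\delta(\Bx)$. For fixed $\Bx$, such points $\Bx_0$ occupy an area $O(\delta(\Bx)^{3/2})$. The second bound follows from Fubini's theorem.

(ii) If $\ep_{ij}\le\delta_1$, integrate $\delta^{-2}$ over the window at the midpoint of a shortest segment between $B_i$ and $B_j$. This gives the first bound, which is trivial otherwise. The lower bound for $\cE_{ij}$ holds because $|\nabla p|^2+p(\Bx)^2\approx|p|^2$ on $G$. The upper bound follows from $\int_{G_{ij}}\delta^{-4}\le\ep_{ij}^{-2}K_{ij}\lesssim K_{ij}^5$.

(iii) Let $v_j[p]$ be $v[\Bq]$ for the tuple with $q_j=p$ and all other entries zero. Define
$$A_{ij}(p,p')=(p,p')+\int_{G_{ij}}\nabla^2v_j[p]:\nabla^2v_j[p'],$$
where $(p,p')$ is the inner product of the coefficients. Then $A_{ij}(p,p)\lesssim\cE_{ij}(p)$ by \eqref{expansion} and (i). The reverse inequality follows from \eqref{hardy}, applied to $v_j[p]$ and to $v_j[p]-p$.

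By \eqref{expansion}, in $G_{ij}$ we have
$$|\nabla^2v[\Bq]|\lesssim\delta^{-2}|\Bq|,\qquad|\nabla^2(v[\Bq]-v_j[q_{ij}])|\lesssim e^{-c/\sqrt\delta}|\Bq|.$$
The region $\Omega\setminus G$ contributes $O(|\Bq||\Bq'|)$ by \eqref{apriori}. This proves the formula. Each hole contains a disk of radius $\rho$, so $|\Bq|^2\lesssim\la v[\Bq],v[\Bq]\ra$ by the Poincar\'e inequality. Also $|\Bq|^2\le\cE(\Bq)$. The last assertion follows.

(iv) We have $\sigma_*[p]:\sigma_*[p']=T[p]T[p']+2V[p]V[p']$. Now use \eqref{expansion}, \eqref{sizes} and the Cauchy--Schwarz inequality in $G$, and \eqref{apriori} in $\Omega\setminus G$.
\end{proof}

\section{Asymptotic expansion of the stress tensor}\label{sec:stress}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

By \eqref{system}, \eqref{apriori} and Lemma \ref{lem:energy}(iii),
\begin{equation}\label{basic}
|\Ba|^2\le\cE(\Ba)\lesssim|\Ba|.
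\end{equation}
So $|\Ba|\lesssim1$ and $\cE(\Ba)\lesssim1$, and
\begin{equation}\label{network}
\Big|\sum_{i<j}A_{ij}(a_{ij},q_{ij})\Big|\lesssim|\Bq|\qquad\text{for all }\Bq\in\cA.
\end{equation}
The next proposition shows that a thin gap receives only a small part of the energy.

\begin{prop}\label{prop:network}
For all $i<j$ we have $\cE_{ij}(a_{ij})\lesssim K_{ij}^{-\theta_N}$.
\end{prop}

\begin{proof}
We merge the holes as in Kruskal's algorithm \cite{Kruskal}. Let $\mathcal P_N$ be the partition of $\{1,\dots,N\}$ into singletons. For $k=N-1,\dots,1$, let $L_k$ be the largest $K_{ij}$ with $i,j$ in different classes of $\mathcal P_{k+1}$. Obtain $\mathcal P_k$ by merging the two classes of a pair attaining this maximum. Then $1\le L_1\le\dots\le L_{N-1}$.

Say that a pair has level $k$ if it lies in one class of $\mathcal P_k$ but not in one class of $\mathcal P_{k+1}$. Such a pair has $K_{ij}\le L_k$. Let $E_k$ be the sum of $A_{ij}(a_{ij},a_{ij})$ over all pairs of level at least $k$. It suffices to prove that
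\begin{equation}\label{induction}
E_k\lesssim L_k^{-5^{1-k}},\qquad k=1,\dots,N-1.
\end{equation}

Let $r(i)$ be the least index in the class of $i$ in $\mathcal P_k$, and take $q_i=a_i-a_{r(i)}$. Each class is connected by pairs of level at least $k$ with $K_{ij}\ge L_k$. So $|\Bq|^2\lesssim E_k/L_k$ by Lemma \ref{lem:energy}(ii). For pairs of level at least $k$ we have $q_{ij}=a_{ij}$. For a pair of level $l<k$, the Cauchy--Schwarz inequality gives $|A_{ij}(a_{ij},q_{ij})|\lesssim E_l^{1/2}L_l^{5/2}|\Bq|$. Hence \eqref{network} yields
$$L_kE_k\lesssim1+\sum_{l<k}L_l^5E_l.$$
If the largest term on the right is $1$, then $E_k\lesssim L_k^{-1}$, which implies \eqref{induction}. This covers $k=1$. Otherwise $E_k\lesssim E_lL_l^5/L_k$ for some $l<k$. Since also $E_k\le E_l$, the induction hypothesis gives
$$E_k\lesssim L_l^{-5^{1-l}}\min\Big(1,\frac{L_l^5}{L_k}\Big)\le L_l^{-5^{1-l}}\Big(\frac{L_l^5}{L_k}\Big)^{5^{-l}}=L_k^{-5^{-l}}\le L_k^{-5^{1-k}}.\qedhere$$
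\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:network} and Lemma \ref{lem:energy}(i), (ii) give
$$S[a_{ij}]\lesssim\ep_{ij}^{\theta_N/4}\delta^{-3/4}\le\delta^{-\gamma_N}\qquad\text{in }G_{ij}.$$
By \eqref{split} and Corollary \ref{cor:local},
\begin{equation}\label{remainder}
|\sigma-\sigma_*[a_{ij}]|\lesssim\delta S[a_{ij}]+e^{-c/\sqrt\delta}\lesssim\delta^{1-\gamma_N}.
\end{equation}
The bound for $\sigma_*$ follows from \eqref{sizes}. If $N=2$, then $|V[a_{12}]|\lesssim\sqrt\delta\,S[a_{12}]\lesssim1$.

Finally, $\|\nabla^2(\chi-\chi_0)\|_{L^2}\lesssim1$ by \eqref{split} and \eqref{basic}. A disk of radius $\delta_0/4$ about a point of $\Omega\setminus G$ meets at most one hole. Lemma \ref{lem:schauder} and the interior estimate therefore give $|\sigma-\sigma^0|\lesssim1$ at such a point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
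Choose two points of $G_{12}$ with $\delta\approx\ep$ which tend to the two contact points. At these points $\Bt$ tends to the direction of the common tangent. An affine function vanishing on two different lines is zero. Summing over the two points, we get for small $\ep$
$$|p|^2\lesssim\sum(M^2+Q^2)\lesssim\ep^3\sum S[p]^2\lesssim\ep^{3/2}\cE_{12}(p).$$
So \eqref{basic} gives $\cE(\Ba)\lesssim\ep^{3/2}$, and $S[a_{12}]\lesssim1$ by Lemma \ref{lem:energy}(i). Now use \eqref{remainder}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}

By Lemma \ref{lem:lip}, $|b(\Bq)-b_0(\Bq)|\lesssim\ep|\Bq|$. The pairs which touch in the limit have $K_{ij}\gtrsim\ep^{-1/2}$, and they form a connected graph. Therefore
\begin{equation}\label{coercive}
|\Bq|^2\lesssim\sqrt\ep\,\cE(\Bq),\qquad\cE(\Ba)\lesssim\sqrt\ep.
\end{equation}
Since $\delta\gtrsim\ep$, Lemma \ref{lem:energy}(i) gives $S[a_{ij}]\lesssim\delta^{-1/2}$. By \eqref{remainder} and \eqref{sizes}, $\sigma=T[a_{ij}]\,\Bt\otimes\Bt+O(1)$.

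We show below that
\begin{equation}\label{varrho}
\cR(\Bq)\lesssim\varrho\,\cE(\Bq),\qquad\text{with }\varrho=\ep^{1/6}\text{ in general and }\varrho=\ep^{1/2}\text{ under (C)}.
\end{equation}
Granting this, Lemma \ref{lem:energy}(iii), (iv) show that the form in \eqref{explicit} is comparable to $\cE$ for small $\ep$. So $\Ba^*$ exists and is unique. Subtract \eqref{explicit} from \eqref{system} and test with $\Ba-\Ba^*$. This gives
$$\cE(\Ba-\Ba^*)^{1/2}\lesssim\varrho\,\cE(\Ba)^{1/2}+\ep^{5/4}\lesssim\varrho\,\ep^{1/4}.$$
By Lemma \ref{lem:energy}(i), $|T[a_{ij}-a_{ij}^*]|\lesssim\varrho\,\ep^{-1/2}$, which proves the theorem.

It remains to prove \eqref{varrho}. The set $\{\delta<t\}$ has area $O(t)$, so $\int_{G\cap\{\delta>t\}}\delta^{-3}\lesssim t^{-2}$. Split the integrals in $\cR$ at $\delta=t$, and use Lemma \ref{lem:energy}(i), \eqref{sizes} and \eqref{coercive}:
$$\cR(\Bq)\lesssim t\,\cE(\Bq)+t^{-2}|\Bq|^2\lesssim(t+t^{-2}\sqrt\ep)\,\cE(\Bq).$$
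The choice $t=\ep^{1/6}$ settles the general case.

Now assume (C). Away from the contact sets $\delta\gtrsim1$, and the contribution to $\cR$ is $O(|\Bq|^2)$. Near one contact set use the coordinates in (C), with $f(0)=0$. The translated boundaries differ from $h_\pm^0$ by $O(\ep)$, and their vertical distance $H$ is at least $c\ep$. Hence $\delta\approx H\approx\ep+f$ and $|y|\lesssim\delta$ in the gap. By \eqref{Swindow}, $S[y]\lesssim1/\delta$. So for $p=p_0+p_1x+p_2y$,
$$\int\delta S[p]^2\,d\Bx\lesssim\int\Big(\frac{p_0^2+p_1^2x^2}{H^2}+\frac{p_1^2}H+p_2^2\Big)dx.$$
Let $\ell$ be the length of the interval $I=\{f\le\ep\}$, which contains $0$. Since $f\lesssim x^2$, we have $\ell\gtrsim\sqrt\ep$. By convexity, $H\gtrsim\ep(1+|x|/\ell)$. The last integral is therefore at most
$$C\big(\ep^{-2}(p_0^2\ell+p_1^2\ell^2)+p_2^2\big).$$
On the other hand,
$$\cE_{ij}(p)\gtrsim\ep^{-3}\int_I(p_0+p_1x)^2dx\gtrsim\ep^{-3}(p_0^2\ell+p_1^2\ell^3).$$
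Since $\ep/\ell\lesssim\sqrt\ep$, these bounds and \eqref{coercive} give \eqref{varrho}.\qed

\subsection{Parabolic gaps}

Consider a part $\mathcal N=\{|x|<r_0,\ h_-<y<h_+\}$ of $G_{ij}$, where $r_0$ is small and fixed, $h_\pm=\pm\ep/2+h_\pm^0$, and $h_\pm^0$ are as in Corollary \ref{cor:two}. Define
\begin{equation}\label{Qform}
\cQ(p)=\frac\pi{\sqrt{\kappa\ep}}\Big[(1+\nu^2)p_2^2+\frac{3p_1^2}{2\kappa\ep}+\frac92\Big(\frac{p_0}\ep+\frac{\nu p_2}6\Big)^2\Big].
\end{equation}
Note that
\begin{equation}\label{Qsize}
\cQ(p)\approx p_0^2\ep^{-5/2}+p_1^2\ep^{-3/2}+p_2^2\ep^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:parabolic}
For $p=q_{ij}$ we have $\displaystyle\int_{\mathcal N}|\nabla^2v[\Bq]|^2=(1+O(\sqrt\ep))\,\cQ(p)+O(|\Bq|^2)$.
\end{lemma}

\begin{proof}
Put $H_0=\ep+\kappa x^2$ and $m_0=\nu\kappa x^2/2$. Then $H=H_0+\alpha x^3+O(x^4)$ and $m=m_0+\beta x^3+O(x^4)$ for some constants $\alpha,\beta$. Let
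$$Z^2=p_0^2H_0^{-4}+p_1^2H_0^{-3}+p_2^2H_0^{-2}.$$
Apply Proposition \ref{prop:local} on each vertical section, with $\delta=H(x)$ and the origin moved to $(x,m(x))$. The quantity $S$ there is $O(Z)$, so
\begin{equation}\label{pointwise}
|\nabla^2v[\Bq]|^2=\phi_{yy}^2+O(H_0Z^2+|\Bq|^2).
\end{equation}
By \eqref{Qsize}, $\int H_0^2Z^2dx\lesssim\sqrt\ep\,\cQ(p)$. Next, with $P_0=p(x,m_0)$, \eqref{phiy} gives
\begin{align*}
\int_{h_-}^{h_+}\phi_{yy}^2\,dy&=\frac{p_2^2}H+\frac{12p(x,m)^2}{H^3}\\
&=\frac{p_2^2}{H_0}+\frac{12P_0^2}{H_0^3}+x^3\Big(\frac{24\beta p_2P_0}{H_0^3}-\frac{\alpha p_2^2}{H_0^2}-\frac{36\alpha P_0^2}{H_0^4}\Big)+O(H_0^2Z^2).
\end{align*}
The odd part of the term with $x^3$ integrates to zero. Its even part is $O(|p_0p_1|H_0^{-2}+|p_1p_2|H_0^{-1})$, whose integral is $O(\sqrt\ep\,\cQ(p))$.

The first two terms may be integrated over $\RR$ with an error $O(|p|^2)$. The integrals of $t^k(1+t^2)^{-3}$ over $\RR$ for $k=0,2,4$ are $3\pi/8$, $\pi/8$, $3\pi/8$. With these values we obtain exactly $\cQ(p)$.
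\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Identify $\Bq=(0,p)$ with $p$. By Lemma \ref{lem:parabolic}, \eqref{apriori} and \eqref{Qsize}, the quadratic form of \eqref{system} is $(1+O(\sqrt\ep))\cQ$. By Lemma \ref{lem:lip} and \eqref{Qsize},
$$|b(p)-b_0(y)\,p_2|\lesssim\ep|p|+|p_0|+|p_1|\lesssim\ep^{3/4}\cQ(p)^{1/2}.$$
The system with quadratic form $\cQ$ and right side $b_0(y)p_2$ has the solution
$$a^\sharp=C_0\sqrt\ep\,(y-\nu\ep/6).$$
It follows that $\cQ(a_2)\lesssim\ep^{1/2}$ and $\cQ(a_2-a^\sharp)\lesssim\ep^{3/2}$.

Since $Z^2\lesssim H_0^{-3/2}\cQ(p)$, Proposition \ref{prop:local} gives $\sigma=\phi_{yy}\,\Be_x\otimes\Be_x+O(1)$ in $\mathcal N$, where $\phi$ is formed with $p=a_2$. For the same reason, replacing $a_2$ by $a^\sharp$ costs $O(1)$. Replacing $H,m$ by $H_0,m_0$ then costs $O(\sqrt\ep\,|x|/H_0)=O(1)$. The resulting expression for $\phi_{yy}$ is the one in \eqref{twoholes}. Away from the origin $\delta\gtrsim1$, and Theorem \ref{thm:main} applies.
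\end{proof}

\section{Optimality of the exponent}\label{sec:opt}

We prove Theorem \ref{thm:opt}. Put $n=N-1$ and label the holes $B_0,\dots,B_n$, with the normalization $q_0=0$.

\medskip\noindent\textbf{The holes.}
For $1\le j\le n$ consider the rectangle $[3j-\frac12,3j+\frac72]\times[-j,1-j]$ and the points $P_{jk}=(3j+k,-j)$, $k=1,2,3$, on its lower side. The rectangles form a descending staircase. Let $B_j^0$ be a smooth Jordan domain in the $j$th rectangle whose closure meets the boundary of the rectangle exactly at $P_{j1},P_{j2},P_{j3}$ and, if $j\ge2$, at the point $P_{j-1,3}$ of the upper side. Let $B_0^0$ be a smooth Jordan domain below the staircase which touches it exactly at the points $P_{j1},P_{j2}$, $1\le j\le n$.

Near the contacts we take the boundaries to be parabolas with horizontal tangents. At $P_{j1}$ and $P_{j2}$ let $\kappa_+=\kappa_-=1$, so that $\kappa=1$ and $\nu=0$. At $P_{j3}$, $j<n$, let $\kappa_+=3/2$ and $\kappa_-=1/2$, so that $\kappa=1$ and $\nu=1/2$.

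For small $s>0$, keep $B_0=B_0^0$ and set
$$B_j=B_j^0+s_j\Be_y,\qquad s_j=s^{5^{j-1}}.$$
The gaps at $P_{j1},P_{j2}$ have width $s_j$ and are centered at height $-j+s_j/2$. For $j<n$, the gap at $P_{j3}$ has width $s_j-s_{j+1}$ and is centered at height $-j+(s_j+s_{j+1})/2$. Thus $\ep=s_n$.

\medskip\noindent\textbf{The loading.}
Let $\Bq^1$ be the tuple with $q_1=y+1$ and all other entries zero, and let $v=v^0[\Bq^1]$ as in \eqref{limit}. We claim that $b_0(\Bq^1)\ne0$ for some biharmonic polynomial $\chi_0$.

Let $\tilde v$ be $v$ multiplied by a smooth function which is $0$ near $\{|\Bx|\le R\}$ and $1$ near $\{|\Bx|\ge2R\}$. Put $f=\Delta^2\tilde v$. Then $f$ is supported in $\{|\Bx|<2R\}$, and $b_0(\Bq^1)=\int\chi_0f$. Suppose that this vanishes for all biharmonic polynomials. Let $\Phi=|\Bx|^2\log|\Bx|/(8\pi)$ be the fundamental solution. Expanding $\Phi(\Bx-\cdot)$ in its Taylor series, we find $\Phi*f=0$ for large $|\Bx|$. So $\tilde v-\Phi*f$ is an entire biharmonic function with Hessian in $L^2$, and hence is affine.

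By analyticity, $v$ is then affine on the whole unbounded component of the complement of the closed holes. That component borders on arcs of both $\p B_0^0$ and $\p B_1^0$. On these arcs $v$ has the Cauchy data of $0$ and of $y+1$, which is impossible. This proves the claim.

Fix such a $\chi_0$, suitably normalized. The equation $\Delta^2\chi_0=0$ is the compatibility condition for the associated strain, so $\chi_0$ is the Airy function of a polynomial solution $\Bu_0$.

\medskip\noindent\textbf{The limiting system.}
Parametrize $\cA$ by numbers $t_j$ and affine functions $z_j(x)$ of $x$ alone:
$$q_j=s^{1/4}\Big(s_j^{1/4}\,t_j\,(y+j-s_j/2)+s_j^{5/4}z_j(x)\Big),\qquad1\le j\le n.$$
We evaluate \eqref{Qform} in each gap, with the origin at its center. All errors below are uniform for bounded $(t,z)$. At $P_{jk}$, $k=1,2$, we get
$$\cQ=\pi s^{1/2}\Big[t_j^2+\tfrac92z_j(3j+k)^2+o(1)\Big].$$
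At $P_{j3}$, $j<n$, we have $p=q_j-q_{j+1}$. Since $s_{j+1}^{1/4}=s_j^{5/4}$,
$$p_0=s^{1/4}s_j^{5/4}\big(z_j(3j+3)-t_{j+1}+o(1)\big),\quad p_1=O(s^{1/4}s_j^{5/4}),\quad p_2=s^{1/4}s_j^{1/4}(t_j+o(1)).$$
Hence
$$\cQ=\pi s^{1/2}\Big[\tfrac54t_j^2+\tfrac92\big(z_j(3j+3)+\tfrac1{12}t_j-t_{j+1}\big)^2+o(1)\Big].$$
Also $|\Bq|^2=O(s)$. By Lemma \ref{lem:parabolic} and \eqref{apriori}, $s^{-1/2}\la v[\Bq],v[\Bq]\ra$ converges to $\pi$ times the sum of the limits of all these brackets. This sum is a positive definite quadratic form in $(t,z)$. By Lemma \ref{lem:lip}, $s^{-1/2}b(\Bq)\to b_0(\Bq^1)t_1$. So the parameters of $\Ba$ converge to the solution of the limiting system.

We eliminate $z$ by minimization, using
$$\min_{z\text{ affine}}\big[z(1)^2+z(2)^2+(z(3)+h)^2\big]=h^2/6.$$
The remaining form is $\pi$ times
$$2\sum_{j=1}^nt_j^2+\sum_{j=1}^{n-1}\Big[\tfrac54t_j^2+\tfrac34\big(\tfrac1{12}t_j-t_{j+1}\big)^2\Big].$$
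Its matrix is tridiagonal with nonzero off-diagonal entries, and the right side of the system is $(b_0(\Bq^1),0,\dots,0)\neq0$. If $t_n$ were zero, the equations numbered $n,n-1,\dots,2$ would give $t_{n-1}=\dots=t_1=0$, contradicting the first equation. So $t_n\ne0$.

Finally, integrate $\sigma_{xx}=\chi_{yy}$ across the gap at $P_{n1}$, whose width is $\ep$. The integral equals $\p_ya_n=s^{1/4}\ep^{1/4}(t_n+o(1))$. Since $s=\ep^{\theta_N}$,
$$\|\sigma\|_{L^\infty(G)}\ge c\,\ep^{(\theta_N+1)/4-1}=c\,\ep^{-\gamma_N}.\eqno\square$$

\appendix
\section{Proof of Corollary \ref{cor:disks}}

By dilation we may assume $\kappa=1$. We compute $b_0((0,y))=\Lambda(v)$, where $v=v^0[(0,y)]$ is as in \eqref{limit}.

Near infinity, $v$ is biharmonic with square integrable Hessian. Its expansion in polar coordinates $(r,\varphi)$ is therefore
$$v=\text{affine}+A\log r+B\cos2\varphi+B'\sin2\varphi+O(r^{-1}),$$
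where the remainder is a sum of homogeneous biharmonic functions of negative degree. On functions biharmonic near infinity, $\Lambda$ does not depend on the radius of the cutoff $\eta$. Since $\chi_0$ is quadratic, letting that radius grow shows that the remainder contributes nothing. We shall see that $B'=0$. In the sense of distributions, $\Delta^2\log r$ and $\Delta^2\cos2\varphi$ are $2\pi\Delta$ and $4\pi(\p_x^2-\p_y^2)$ applied to the Dirac mass. Hence
\begin{equation}\label{LambdaAB}
\Lambda(v)=2\pi A(\sigma^0_{xx}+\sigma^0_{yy})-4\pi B(\sigma^0_{xx}-\sigma^0_{yy}).
\end{equation}

The Kelvin transform $U(\Bx)=|\Bx|^2v(\Bx/|\Bx|^2)$ is biharmonic in the strip $-k_-<y<k_+$, except at the origin. It has the Cauchy data of $0$ on the lower side and of $y$ on the upper side. The function $U+Ar^2\log r$ is smooth at the origin, and
$$U(0)=0,\qquad4B=(\p_x^2-\p_y^2)(U+Ar^2\log r)(0).$$
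Let $U_1(y)$ be the cubic \eqref{cubic} with $H=1$, $m=\nu/2$ and $p=y$. Then
$$U_1(0)=(1-\nu^2)^2/8,\qquad U_1''(0)=1+3\nu^2.$$
Let $\mathcal G$ be the Green function of $\Delta^2$ in the clamped strip, with pole at the origin. The function $U-U_1+8\pi A\mathcal G$ is biharmonic in the strip and has zero Cauchy data. By \eqref{limit}, its energy $E(t)$ on $\{|x|<t\}$ grows at most polynomially. The argument for \eqref{iteration} gives $E(t)\le\theta E(t+1)$ with $\theta<1$, so this function is zero. Thus $U$ is even in $x$, $B'=0$, and
\begin{equation}\label{AB}
8\pi A=\frac{U_1(0)}{\mathcal G(0)},\qquad-4B=U_1''(0)+8\pi AD,\qquad D=(\p_x^2-\p_y^2)(\mathcal G-\Phi)(0),
\end{equation}
where $\Phi=r^2\log r/(8\pi)$.

The Fourier transform of $\mathcal G$ in $x$, at frequency $t>0$, is $t^{-3}f(ty)$. Here $f$ solves $(\p^2-1)^2f=$ the Dirac mass at $0$, and is clamped at $-\alpha=-k_-t$ and at $\beta=k_+t$. For some constants $u,h$, the function $f''-f$ equals $-u\sinh y+h\cosh y$ for $y<0$ and $(1-u)\sinh y+h\cosh y$ for $y>0$. Integrating from the two clamped ends gives
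$$\binom{f(0)}{f'(0)}=\mathsf M(\alpha)\binom uh,\qquad\binom{f(0)}{-f'(0)}=\mathsf M(\beta)\binom{1-u}h,$$
where
$$\mathsf M(\alpha)=\frac12\begin{pmatrix}\sinh\alpha\cosh\alpha-\alpha&\sinh^2\alpha\\ \sinh^2\alpha&\sinh\alpha\cosh\alpha+\alpha\end{pmatrix}.$$
Solving these linear equations, we find
$$f(0)=\frac{P'(\alpha)P(\beta)+P(\alpha)P'(\beta)}{4P(\alpha+\beta)},\qquad f''(0)+f(0)=h+2f(0)=-\frac{\alpha^2P'(\beta)+\beta^2P'(\alpha)}{2P(\alpha+\beta)}.$$
Fourier inversion on the line $y=0$ now gives
$$\mathcal G(0)=\frac{J_1}{4\pi},\qquad\lim_{x\to0}(\p_x^2-\p_y^2)\mathcal G(x,0)=\frac{J_2}{2\pi}.$$
On the same line $(\p_x^2-\p_y^2)\Phi=1/(4\pi)$, so $D=(2J_2-1)/(4\pi)$. Substituting into \eqref{AB} and \eqref{LambdaAB}, we obtain
$$\frac{\Lambda(v)}\pi=\frac{(1-\nu^2)^2}{4J_1}\Big[\sigma^0_{yy}+J_2(\sigma^0_{xx}-\sigma^0_{yy})\Big]+(1+3\nu^2)(\sigma^0_{xx}-\sigma^0_{yy}).$$
This is the stated formula for $C_0$ when $\kappa=1$.\qed

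\end{document}
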